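# THE CRITICAL MODULUS OF CONTINUITY FOR THE MARTIN BOUNDARY OF GRAPH DOMAINS

Claude

*Autonomous unpublished manuscript*

Bass and Burdzy [*Trans. Amer. Math. Soc.* **337** (1993) 361–378] proved that, for uniformly elliptic operators in divergence form, the Martin boundary of a bounded $C^\gamma$ domain is the Euclidean boundary when $\gamma(r)=br\log\log(1/r)/\log\log\log(1/r)$ and $b$ is small. We show that the true threshold in dimension $d\ge3$ is $r\log\log(1/r)$, and that it is the same for every operator satisfying the scale-invariant Harnack inequality. For $\gamma(r)=br\log\log(1/r)$, the two boundaries always agree when $b$ is small. When $b$ is large, each such operator has a $C^\gamma$ domain in which they differ. The results cover nonsymmetric operators in divergence form, operators in nondivergence form and diffusions with measure-valued drifts and potentials. The main tool is a boundary Harnack principle with constant $e^{CL}$ for domains that are nearly Lipschitz with constant $L$.

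## 1. Introduction

This paper concerns the Martin boundary of elliptic operators in bounded domains of $\mathbf R^d$, $d\ge3$, which are locally the region above a graph. If the graphs have modulus of continuity $\gamma$, we speak of a $C^\gamma$ domain. The problem is to decide for which $\gamma$ the Martin boundary must coincide with the Euclidean boundary.

For Lipschitz domains, the identification is due to Hunt and Wheeden [15]. It was extended to more general operators in [2, 8, 10], and to NTA and uniform domains in [16, 1]. See [13] for a recent axiomatic treatment of the boundary Harnack principle in uniform domains. A boundary Harnack principle also holds in Hölder domains [3, 4, 7, 11], but there it is not scale-invariant and does not determine the Martin boundary. Bass and Burdzy [6] obtained the identification for the Laplacian and for divergence form operators when
$$\gamma(r)=br\,\frac{\log\log(1/r)}{\log\log\log(1/r)},\qquad b\text{ small},\tag{1.1}$$
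and gave a counterexample showing that this is very nearly optimal. The exact order of the threshold was not determined there, and we know of no later improvement of (1.1).

We determine this order. For any linear harmonic structure satisfying the scale-invariant Harnack inequality with constant $H$, we find positive constants $b_1,b_2$, depending only on $d$ and $H$, with the following properties.

(i) If $\gamma(r)/r$ is nonincreasing and slowly varying, and $\liminf_{r\to0}\gamma(r)/(r\log\log(1/r))<b_1$, then every bounded $C^\gamma$ domain has Euclidean Martin boundary (Theorem 4.3).

(ii) If $\gamma(r)=b_2r\log\log(1/r)$, then some bounded $C^\gamma$ domain has at least two minimal Martin points over one boundary point (Theorem 5.5).

Together these give a necessary and sufficient condition on $\gamma$ (Corollary 5.6). Statement (i) improves [6] already for the Laplacian. For the Laplacian, the credit for counterexamples belongs to [6]; the point of (ii) is that it holds for each operator separately. We do not find the best values of $b_1$ and $b_2$.

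The proof of (i) rests on a boundary Harnack principle with constant $e^{CL}$, where $L$ is the Lipschitz constant at the scale considered. A constant $e^{CL\log L}$ would give only (1.1). We use a dichotomy along vertical lines: either a point can be moved upward by a short Harnack chain, or the boundary is easy to hit from it. Dichotomies of this kind, based on capacity, go back to Bass and Burdzy [5]. They were adapted to nonsymmetric diffusions by Kim and Song [17] and given an analytic form by De Silva and Savin [11]. Ours uses the size of exterior balls at all scales, and needs neither capacities nor adjoint operators. We combine it with Carleson's blow-up argument as used in [10], the box method of [4] and the oscillation argument of [16].

For (ii), we join two thin horns through a still thinner gate. A general operator may favor one horn over the other, so the widths of the horns are adjusted, scale by scale, by a fixed point argument.

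Section 2 describes the setting and proves a growth lemma. Section 3 establishes the boundary Harnack principle, and Section 4 applies it to the Martin boundary. The last section contains the counterexample and the resulting criterion.

Positive constants denoted by $c$ and $C$ depend only on $d$ and $H$ and may vary from line to line. Constants with subscripts are fixed once introduced. Balls $B(x,r)$ are open.

## 2. Harmonic structures satisfying the Harnack inequality

Let $V\subset\mathbf R^d$ be a domain carrying a harmonic structure in the sense of Brelot [9, 14]. This is a sheaf of vector spaces of continuous functions, called *harmonic*, which has a base of regular domains and satisfies Harnack's monotone convergence property. We assume that constants are harmonic and that
$$\sup_{B(x,r/2)}u\le H\inf_{B(x,r/2)}u\tag{2.1}$$
whenever $u\ge0$ is harmonic in $B(x,r)\subset V$. These assumptions are preserved, with the same $H$, by rigid motions and dilations. They hold for:

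(a) uniformly elliptic operators $\operatorname{div}(A\nabla)$ with bounded measurable, possibly nonsymmetric, coefficients [12, Chapter 8];

(b) uniformly elliptic operators $\sum a_{ij}\partial_i\partial_j$ with continuous coefficients [12, Chapter 9];

(c) the diffusions of [17], which have $C^1$ leading coefficients, a measure-valued drift in the Kato class $\mathbf K_{d,1}$ and a nonnegative measure-valued potential in $\mathbf K_{d,2}$.

In (a) and (b), $H$ depends only on $d$ and the ellipticity constants. In (c), take $V$ relatively compact in the state space; then (2.1) is [17, Theorem 3.9]. To make constants harmonic in this case, divide by a Green function with pole outside $\overline V$. This replaces $H$ by $H^2$ and does not change Martin boundaries.

We use freely the maximum principle, reduced functions, Poisson modifications and exhaustions by regular open sets [14]. A nonnegative continuous function that is subharmonic where it is positive is subharmonic. By (2.1), harmonic functions satisfy interior Hölder estimates. Also, if $u\ge0$ is harmonic in $U$ and $\Gamma$ is a curve in $U$ from $x$ to $y$, then
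$$u(y)\le\exp\Big(C+C\int_\Gamma\frac{|dz|}{\operatorname{dist}(z,\partial U)}\Big)u(x).\tag{2.2}$$

**Lemma 2.1.** *There are $p\ge1$ and $c_0\in(0,1)$ with the following property. Let $0<s\le\rho$ and $|x-z|\le\rho$. If $g\ge0$ is bounded, continuous and subharmonic in $B(x,3\rho)\subset V$ and vanishes on $B(z,s)$, then*
$$g(x)\le\big(1-c_0(s/\rho)^p\big)\sup_{B(x,3\rho)}g.$$

*Proof.* We may assume that the supremum is $1$ and $|x-z|\ge s$. Let $q$ be the reduced function of $1$ on $B(z,s/4)$ relative to $B(z,2\rho)$. It is positive, and harmonic off $\overline{B(z,s/4)}$. Let $M$ be its maximum on $\partial B(z,s/2)$.

The function equal to $q$ on $\overline{B(z,s/2)}$ and to $\min\{q,M(1-g)\}$ elsewhere is superharmonic and equals $1$ on $B(z,s/4)$. It therefore dominates $q$, so $1-g(x)\ge q(x)/M$. Applying (2.2) along an arc of $\partial B(z,s/2)$ and a radial segment gives $q(x)\ge c_0(s/\rho)^pM$. □

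Let $U$ be open with $\xi\in\partial U$. Suppose that $B(\xi,r)\setminus U$ contains a ball of radius $\epsilon(r)r$ for all small $r$. If $g\ge0$ is continuous and subharmonic near $\xi$ and vanishes off $U$, Lemma 2.1 gives
$$\sup_{B(\xi,r)}g\le\big(1-c\,\epsilon(r)^p\big)\sup_{B(\xi,7r)}g.\tag{2.3}$$
When $\sum_k\epsilon(7^{-k})^p=\infty$, this yields a modulus of continuity at $\xi$. Applying it in regular sets exhausting $U$ shows that $\xi$ is regular for the Dirichlet problem and that Green functions of $U$ tend to $0$ at $\xi$.

**Definition 2.2.** A function is *admissible for $U$ in $O$* if it is nonnegative and continuous on $\overline U\cap O$, harmonic in $U\cap O$ and zero on $\partial U\cap O$. We extend it by zero off $\overline U$. A *kernel function* at $\xi\in\partial U$ is a function that is positive in $U$ and admissible in $\mathbf R^d\setminus\{\xi\}$.

Let $D$ be a bounded domain with $\overline D\subset V$, and fix $x_0\in D$. For $y\in D$, the Green function $G(\cdot,y)$ is a positive potential on $D$ that is harmonic off $y$. It is unique up to a factor, by the usual comparison on small spheres about $y$ using (2.1). Martin's theory therefore applies [9, 14].

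Put $K(x,y)=G(x,y)/G(x_0,y)$. The Martin boundary is called *Euclidean* if $y\mapsto K(\cdot,y)$ extends continuously to $\overline D$ and distinct points of $\partial D$ give distinct minimal harmonic functions.

By the maximum principle, a kernel function at $\xi$ equals its reduced function on $D\cap B(\xi,r)$ for every $r$. Its representing measure is thus carried by the minimal Martin points *over $\xi$*, that is, those obtained as limits of $K(\cdot,y_n)$ with $y_n\to\xi$. In particular, two nonproportional kernel functions at $\xi$ give at least two such points.

## 3. Boundary Harnack principle in nearly Lipschitz domains

Put
$$a=\frac1{p+1},\qquad \beta=1-\frac a2\ge\frac34.$$
In this section, $L\ge1$ and $\Omega=\{x=(x',x_d):x_d>f(x')\}$, where
$$|f(x')-f(y')|\le L\max\{|x'-y'|,|x'-y'|^\beta\}.\tag{3.1}$$
We assume that $V$ contains the bounded portion of space in which we work. Write $e=e_d$, $\delta(x)=\operatorname{dist}(x,\Omega^c)$ and $\tau(s)=2Ls^\beta$. The function $\delta$ is nondecreasing along upward vertical lines. For $0<s\le1$, (3.1) gives
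$$B(x+\tau(s)e,s)\subset\Omega\quad(x\in\overline\Omega),\qquad B(x-\tau(s)e,s)\cap\Omega=\varnothing\quad(x\notin\Omega).\tag{3.2}$$
For $j\ge0$, let
$$r_j=2^{-j},\qquad L_j=L2^{ja/2},\qquad t_j=\tau(r_j)=2L_jr_j.$$

For $x,y\in\overline\Omega$, let $\mathsf d_j(x,y)$ be the infimum of $\sum|x_i-x_{i-1}|$ over finite chains in $\overline\Omega$ from $x$ to $y$ with steps at most $r_j/2$. This is a continuous metric, and $|x-y|\le\mathsf d_j(x,y)\le\mathsf d_{j+1}(x,y)$. It equals $|x-y|$ when $|x-y|\le r_j/2$, and it is at most the length of any curve in $\overline\Omega$ from $x$ to $y$. Put
$$\mathcal B(x,R)=\{y\in\overline\Omega:\mathsf d_0(x,y)<R\}.$$

If such a chain is translated by $t_je$, the polygon through its points has distance at least $3r_j/4$ from $\Omega^c$. Hence there is $C_1\ge1$ such that
$$u(y+t_je)\le\exp\big(C_1+C_1\mathsf d_j(x,y)/r_j\big)\,u(x+t_je).\tag{3.3}$$
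Here $u\ge0$ need only be harmonic within distance $r_j/2$ of the translated polygons of nearly shortest chains.

Set $\lambda=C_1+1$, and fix $\varepsilon\in(0,1/6]$ so that $\kappa:=c_0\varepsilon^{-p-1}>3\lambda$.

**Definition 3.1.** A point $x\in\Omega$ is *$j$-thick* if
$$\delta(x+\tau(s)e)\ge\varepsilon r_j^as^{1-a}\qquad\text{for all }0<s\le r_j.$$

Every $x\in\Omega$ is $j$-thick as soon as $r_j\le\delta(x)$.

**Lemma 3.2.** *There is $C_2\ge1$ such that the following hold for $x\in\Omega$ and any $u$ admissible in $\mathcal B(x,2L+2)$ with $u(x)>0$.*

(1) *$|\log u(x+t_{j+1}e)-\log u(x+t_je)|\le C_2L_j$.*

(2) *If $x$ is $j$-thick, then $|\log u(x)-\log u(x+t_je)|\le C_2L_j$.*

(3) *If $x$ is not $j$-thick, there is $0<\rho\le r_j/6$ such that*
$$g(x)\le e^{-\kappa\rho/r_j}\sup_{B(x,3\rho)}g$$
*for every bounded continuous subharmonic $g\ge0$ on $B(x,3\rho)$ that vanishes off $\Omega$.*

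*Proof.* The segment in (1) has length at most $2L_jr_j$, and $\delta\ge r_{j+1}$ on it. So (1) follows from (2.2). For (2), use (2.2) and the estimate
$$\int_0^{t_j}\frac{dh}{\min\{\delta(x+he),r_j\}}\le\int_0^{r_j}\frac{2L\beta s^{\beta-1}}{\varepsilon r_j^as^{1-a}}\,ds=\frac{4\beta}{a\varepsilon}L_j.$$

For (3), choose $s\le r_j$ with $\delta(x+\tau(s)e)<\rho:=\varepsilon r_j^as^{1-a}$. By (3.2), $s<\rho$. Take $y\notin\Omega$ within distance $\rho$ of $x+\tau(s)e$, and put $z=y-\tau(s)e$. Then $|x-z|<\rho$, and $B(z,s)$ misses $\Omega$ by (3.2). Since $ap=1-a$,
$$(s/\rho)^p=\varepsilon^{-p}(s/r_j)^{1-a}=\varepsilon^{-p-1}\rho/r_j.$$
Now apply Lemma 2.1. □

The next lemma says that a subharmonic function keeps growing, faster than (3.3) allows, until it reaches a thick point.

**Lemma 3.3.** *Let $x\in\Omega$ and $R\ge r_j$. Let $g\ge0$ be continuous on $E=\{y\in\overline\Omega:\mathsf d_j(x,y)\le R\}$, subharmonic in its interior and zero on $E\cap\partial\Omega$. If $g(x)>0$, then there is $y\in E\cap\Omega$ such that*
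$$g(y)\ge g(x)e^{\lambda\mathsf d_j(x,y)/r_j}$$
*and either $y$ is $j$-thick or $\mathsf d_j(x,y)\ge R-r_j$.*

*Proof.* Let $y$ maximize $g\,e^{-\lambda\mathsf d_j(x,\cdot)/r_j}$ on the compact set $E$. The displayed inequality holds, so $y\in\Omega$. Suppose that both alternatives fail, and take $\rho$ from Lemma 3.2(3) at $y$. For $z\in B(y,3\rho)\cap\overline\Omega$, we have $\mathsf d_j(x,z)\le\mathsf d_j(x,y)+3\rho<R$. Thus $g(z)\le e^{3\lambda\rho/r_j}g(y)$. Lemma 3.2(3) then gives $g(y)\le e^{(3\lambda-\kappa)\rho/r_j}g(y)<g(y)$, a contradiction. □

Put
$$A=C_1+C_2,\qquad R_j=6AL_jr_j,\qquad S_j=\sum_{i\ge j}R_i.$$
Then $S_0\le15AL$ and $(R_j-r_j)/r_j\ge5AL_j$.

**Lemma 3.4** (Carleson estimate). *If $x\in\Omega$ and $u$ is admissible in $\mathcal B(x,20AL)$, then*
$$u(x)\le e^{AL_j}u(x+t_je)\qquad\text{for all }j\ge0.$$

*Proof.* We may assume that $u(x)>0$. Write $q_j(z)=u(z)/u(z+t_je)$, and suppose that $q_j(x)>e^{AL_j}$. Apply Lemma 3.3 to $u$ with $R=R_j$, and let $y$ be the point obtained. By (3.3),
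$$q_j(y)\ge q_j(x)e^{\mathsf d_j(x,y)/r_j-C_1}>e^{C_2L_j+\mathsf d_j(x,y)/r_j}.$$
By Lemma 3.2(2), $y$ is not $j$-thick. Hence $\mathsf d_j(x,y)/r_j\ge5AL_j$. Using Lemma 3.2(1), we obtain
$$q_{j+1}(y)>e^{5AL_j}\ge e^{AL_{j+1}},\qquad u(y)\ge2u(x),\qquad \mathsf d_0(x,y)\le R_j.$$
Repeat the argument at $y$ with $j+1$ in place of $j$, and continue. This produces points in the compact set $\{\mathsf d_0(x,\cdot)\le S_0\}$ along which $u$ tends to infinity, contradicting continuity. □

**Theorem 3.5** (Boundary Harnack principle). *There is $C_*=C_*(d,H)\ge40A$ such that, if $x\in\Omega$, $u$ and $v$ are admissible in $\mathcal B(x,C_*L)$ and $u(x)>0$, then*
$$u(x)\le e^{C_*L}u(x+2Le),\qquad \frac{v(x)}{u(x)}\le e^{C_*L}\,\frac{v(x+2Le)}{u(x+2Le)}.$$

*Proof.* The first inequality is Lemma 3.4 with $j=0$. By (3.3) and (2.2) along vertical segments, $u$ is positive at every $z\in\Omega$ with $\mathsf d_0(x,z)\le S_0$. Let
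$$m_j=\sup\{v(z)/u(z):z\text{ is }j\text{-thick},\ \mathsf d_0(x,z)\le S_j\},$$
with $\sup\varnothing=0$. Lemma 3.2(2) and (3.3) give
$$m_0\le e^{CL}v(x+2Le)/u(x+2Le).$$
We claim that
$$m_{j+1}\le(1-e^{-L_j})^{-1}m_j.\tag{3.4}$$

Let $z$ be $(j+1)$-thick with $\mathsf d_0(x,z)\le S_{j+1}$. Put $g=(v-m_ju)^+$, and suppose that $g(z)>0$. Apply Lemma 3.3 at $z$ with $R=R_j$. The resulting point $y$ satisfies $\mathsf d_0(x,y)\le S_j$ and $g(y)>0$. By the definition of $m_j$, it is not $j$-thick. Therefore $N_j:=\mathsf d_j(z,y)/r_j\ge5AL_j$.

Using in turn Lemma 3.4, (3.3) and Lemma 3.2(1)–(2), we get
$$\begin{aligned}
g(z)\le e^{-\lambda N_j}v(y)&\le e^{AL_j-\lambda N_j}v(y+t_je)\\
&\le e^{AL_j+C_1-N_j}v(z+t_je)\\
&\le e^{AL_j+C_1+3C_2L_j-N_j}v(z)\le e^{-L_j}v(z).
\end{aligned}$$
Thus $(1-e^{-L_j})v(z)\le m_ju(z)$. This also holds when $g(z)=0$, so (3.4) follows.

Since $L_j\ge2^{ja/2}$, the product of the factors in (3.4) is at most $C$. The point $x$ is $j$-thick for large $j$, so $v(x)/u(x)\le Cm_0$. □

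## 4. Identification of the Martin boundary

**Definition 4.1.** A *gauge* is a function $\gamma(r)=r\Lambda(r)$, defined for small $r>0$, where $\Lambda\ge1$ is nonincreasing and $\Lambda(r/2)/\Lambda(r)\to1$ as $r\to0$. A bounded domain $D$ is a *$C^\gamma$ domain* if, near each boundary point and in suitable orthonormal coordinates, it coincides with a set $\Omega=\{x_d>f(x')\}$, where $f:\mathbf R^{d-1}\to\mathbf R$ satisfies $|f(x')-f(y')|\le\gamma(|x'-y'|)$ whenever $|x'-y'|$ is small enough.

For small $r$, we have $\Lambda(rs)\le2s^{\beta-1}\Lambda(r)$ when $s\le1$. Increments of $f$ over distances greater than $r$ can be divided into increments over distances in $[r/2,r]$. Consequently,
$$r^{-1}\Omega\text{ satisfies (3.1) for every }L\ge2\Lambda(r).\tag{4.1}$$

In the rest of this section, $D$ is a $C^\gamma$ domain with $\overline D\subset V$. We put
$$C_3=C_*+2C_1(C_*+2),\qquad b_1=\frac1{4C_3},$$
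and assume that
$$\liminf_{r\to0}\frac{\gamma(r)}{r\log\log(1/r)}<b_1.\tag{4.2}$$

By (3.2) and (4.1), estimate (2.3) holds at each point of $\partial D$ with $\epsilon(r)=c\Lambda(r)^{-2}$. Since $\Lambda$ is monotone, (4.2) implies $\sum_k\epsilon(7^{-k})^p=\infty$. Thus $G(\cdot,y)$ vanishes continuously on $\partial D$.

**Lemma 4.2.** *For all $\xi\in\partial D$ and $\eta>0$, there is $\rho>0$ with the following property. If $u$ and $v$ are admissible for $D$ outside $\overline{B(\xi,\rho/4)}$ and $u(x_0)=v(x_0)=1$, then*
$$|v-u|\le\eta u\qquad\text{on }D\setminus B(\xi,\eta).$$

*Proof.* Choose a small $\rho$ with $\Lambda(\rho)\le b_1\log\log(1/\rho)$, and put $L=2\Lambda(\rho)$. We may assume that $B(\xi,4C_*L\sqrt\rho)$ does not contain $x_0$ and that $D$ agrees there with a graph domain $\Omega$. By (4.1), Section 3 applies with this $L$ at each scale $r\in[\rho,\sqrt\rho]$. Write $\mathsf d^r$ for the metric $\mathsf d_0$ at scale $r$, whose chains have steps at most $r/2$. Put
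$$z_r=\xi+2Lre,\qquad \Sigma_r=\{y\in\Omega:\mathsf d^r(\xi,y)=(C_*L+1)r\}.$$

Let $w$ be admissible outside $\overline{B(\xi,r/4)}$, and let $y\in\Sigma_r$. The set $\{\mathsf d^r(y,\cdot)<C_*Lr\}$ misses this ball. So does the $r/2$-neighborhood of any translated polygon used in (3.3), because the polygon has distance at least $3r/4$ from $\xi\notin\Omega$. In particular, $w(y)=0$ if and only if $w(z_r)=0$.

It follows that $u(z_r)>0$. Otherwise $u$ would vanish on $\Sigma_r$, and hence at $x_0$ by the maximum principle. Theorem 3.5, applied to both $w/u$ and $u/w$, and (3.3) now give
$$e^{-C_3L}\frac{w(z_r)}{u(z_r)}\,u\le w\le e^{C_3L}\frac{w(z_r)}{u(z_r)}\,u\tag{4.3}$$
on $\Sigma_r$. By the maximum principle, (4.3) holds on $D\setminus\{\mathsf d^r(\xi,\cdot)\le(C_*L+1)r\}$, and therefore on $D\setminus\overline{B(\xi,2C_*Lr)}$.

Let $s_i=(8C_*L)^i\rho$, and let $n$ be the largest integer with $s_n\le\sqrt\rho$. We construct numbers $m_i\le1\le M_i$, $1\le i\le n$, such that
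$$m_iu\le v\le M_iu\qquad\text{outside }\overline{B(\xi,s_i/4)}.$$
Taking $w=v$ and $r=\rho$ in (4.3) gives such numbers with $M_1-m_1\le e^{2C_3L}$. Given $m_i$ and $M_i$, apply the lower bound in (4.3), with $r=s_i$, to $v-m_iu$ and to $M_iu-v$. This gives new bounds with
$$M_{i+1}-m_{i+1}=(1-e^{-C_3L})(M_i-m_i).$$

Our choice of $b_1$ ensures that $e^{C_3L}\le(\log(1/\rho))^{1/2}$. Hence, outside $B(\xi,\sqrt\rho)$,
$$|v-u|\le\log(1/\rho)\exp\Big(-\frac{n-1}{(\log(1/\rho))^{1/2}}\Big)u.$$
Since $n+1>\log(1/\rho)/(2\log(8C_*L))$, the coefficient of $u$ tends to $0$ as $\rho\to0$ through the values allowed above. □

**Theorem 4.3.** *Let $\gamma$ be a gauge satisfying (4.2), and let $D$ be a bounded $C^\gamma$ domain with $\overline D\subset V$. Then the Martin boundary of $D$ is Euclidean. For each $\xi\in\partial D$, $K(\cdot,\xi)$ is the only kernel function at $\xi$ with value $1$ at $x_0$.*

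*Proof.* Lemma 4.2 applies to any two of the functions $K(\cdot,y)$ with $|y-\xi|<\rho/4$. So, as $y\to\xi$, they converge uniformly outside every neighborhood of $\xi$. The limit $K(\cdot,\xi)$ is a kernel function at $\xi$.

The same lemma shows that the normalized kernel function at $\xi$ is unique, and that $K(\cdot,\xi')\to K(\cdot,\xi)$ as $\xi'\to\xi$ in $\partial D$. Any positive harmonic minorant of $K(\cdot,\xi)$ is a kernel function at $\xi$, so $K(\cdot,\xi)$ is minimal. Finally, if $K(\cdot,\xi)=K(\cdot,\xi')$ with $\xi\ne\xi'$, this function would vanish continuously on all of $\partial D$, which is impossible. □

## 5. Domains with non-Euclidean Martin boundary

Assume that $0\in V$. Write $x=(x_1,y,t)$ with $y\in\mathbf R^{d-2}$ and $t=x_d$. Let $\ell(r)=\log\log(1/r)$ for $r\le e^{-e}$, and $\ell(r)=1$ otherwise.

We will choose, in this order, large constants $Q\ge4$ and $N\ge Q$ depending only on $d$ and $H$, a small $R_0$, and a much smaller $\rho_0$. Put
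$$\rho_k=\rho_0Q^{-2k},\qquad \ell_k=\ell(\rho_k).$$
For small $\rho_0$, every $\ell_k$ is large, and $\ell_k/2\le\ell(r)\le2\ell_k$ for $\rho_k^2\le r\le\sqrt{\rho_k}$. The constants $c$ and $C$ below do not depend on $Q$, $N$, $R_0$ or $\rho_0$.

Given $\sigma=(\sigma_k)_{k\ge0}$ with $\sigma_k\in[0,1]$, define increasing functions $w_\pm$ on $[0,\infty)$ by $w_\pm(0)=0$ and
$$w_+'(s)=\frac{Q^{-\sigma_k}}{\ell(s)},\qquad w_-'(s)=\frac{Q^{\sigma_k-1}}{\ell(s)}\qquad(\rho_{k+1}<s<\rho_k),$$
with $w_\pm'=1/\ell$ for $s>\rho_0$. Put $w(\pm s)=w_\pm(s)$ and $\varphi(t)=\int_0^t(N\ell(|s|))^{-1}ds$. Then $w$ and $\varphi$ are $1$-Lipschitz, and
$$\frac{s}{4Q\ell(s)}\le w_\pm(s)\le\frac s{\ell(s)},\qquad|\varphi(t)|\le\frac{|t|}{N\ell(|t|)}.\tag{5.1}$$
Define
$$W=\{|y|<w(x_1)+\varphi(t)\},\qquad D=W\cap\{|x_1|<R_0,\ t<R_0\}.$$
Let $W_\pm$ and $D_\pm$ be the parts of these sets where $\pm x_1>0$. The sets $D$ and $D_\pm$ are connected, and $\overline D\subset V$ for small $R_0$.

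**Lemma 5.1.** *The set $D$ is a $C^\gamma$ domain for $\gamma(s)=8Ns\ell(s)$. The set $W_\pm$ is the region above a graph in the direction $\pm e_1$, with modulus of continuity $8Qs\ell(s)$.*

*Proof.* Suppose that $F'(u)\ge1/(B\ell(|u|))$ with $B\ge1$. At least half of any interval of length $4Bs\ell(s)$ lies outside $(-s,s)$, so $F$ increases by at least $s$ over it. Thus $F^{-1}$ has modulus $4Bs\ell(s)$. The stated moduli now follow from
$$W=\{t>\varphi^{-1}(|y|-w(x_1))\},\qquad W_\pm=\{\pm x_1>w_\pm^{-1}((|y|-\varphi(t))^+)\}.$$

It remains to consider $z=(x_1,y,t)\in\partial D\setminus\{0\}$. The domain is defined by positivity of the Lipschitz functions $w(x_1)+\varphi(t)-|y|$, $R_0-|x_1|$ and $R_0-t$. Those that vanish at $z$ all increase at a positive rate, near $z$, in a common direction. This is clear if the first does not vanish. If it does, take a small $\epsilon>0$ and use $(-\epsilon\operatorname{sgn}x_1,-y/|y|,-\epsilon)$ when $y\ne0$. When $y=0$, we have $t<0$, and we use $(-\epsilon\operatorname{sgn}x_1,0,1)$. So $D$ is a Lipschitz graph domain near $z$, which suffices because $\ell(s)\to\infty$ as $s\to0$. □

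By moving outward in $y$, or across a flat face, we see that $D$ and $D_\pm$ satisfy (2.3) with $\epsilon(r)=1/4$, uniformly in $\sigma$. Also, $W_\pm$ contains the ball of radius $w_\pm(s)/4$ about $\pm se_1$.

If $g\ge0$ is bounded, continuous and subharmonic in $B(x,r)$ and vanishes where $|y|\ge\eta$, then
$$g(x)\le e^{-cr/\eta}\sup_{B(x,r)}g,\qquad r\ge6\eta.\tag{5.2}$$
Indeed, apply Lemma 2.1 with $s=\eta$ and $\rho=2\eta$, and iterate $\lfloor r/(6\eta)\rfloor$ times. This is where we need $d\ge3$.

We state the next two lemmas for the positive side. They hold equally for the negative side, with $-e_1$ and $1-\sigma_k$ in place of $e_1$ and $\sigma_k$.

**Lemma 5.2.** *Let $r\le\rho_0$. Suppose that $u$ and $v$ are admissible for $W_+$ in $\{r/2<|x|<2r\}$, and that $u$ is positive in the part of $W_+$ in this annulus. For $x\in W_+$ with $|x|=r$,*
$$u(x)\le e^{CQ\ell(r)}u(re_1),\qquad \frac{v(x)}{u(x)}\le e^{CQ\ell(r)}\frac{v(re_1)}{u(re_1)}.$$

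*Proof.* Let $L=32Q\ell(r)$ and $s=r/(4C_*L)$. By Lemma 5.1 and (4.1), Theorem 3.5 applies to $W_+$ at scale $s$, in the direction $e_1$. It gives the desired comparisons between $x$ and $x+2Lse_1$, using only points of $B(x,r/4)$.

Join $x$ to $re_1$ in $W_+$ by moving $y$ to $0$, rotating in the $(x_1,t)$-plane toward the positive $x_1$-axis, and moving along that axis. Since $|y|\le2r/\ell(r)$, this curve has length at most $3r$ and lies in $\{0.9r\le|x|\le r\}$. Apply (3.3) to its translate by $2Lse_1$, noting that $2Ls\le r/20$. Then apply (2.2) along the axis from $(r+2Ls)e_1$ to $re_1$, using (5.1). Both steps cost a factor of at most $e^{CQ\ell(r)}$. □

**Lemma 5.3.** *Let $h$ be positive and harmonic in $D_+$, and admissible outside $\overline{B(0,\rho_{k+2})}$. Put*
$$M(r)=\max_{|x|=r}h,\qquad \Delta_k=\log\big(M(\rho_{k+1})/M(\rho_k)\big).$$
*Then:*

(1) *$0\le\Delta_k\le CQ\ell_k\log Q$;*

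(2) *$\Delta_k\le CQ\ell_k$ if $\sigma_k=0$;*

(3) *$\Delta_k\ge cQ\ell_k\log Q$ if $\sigma_k=1$.*

*Proof.* By the maximum principle, $M$ is nonincreasing. Lemma 5.2 at $r=\rho_{k+1}$ and (2.2) along the axis give
$$\Delta_k\le CQ\ell_k+C\int_{\rho_{k+1}}^{\rho_k}\frac{ds}{w_+(s)}.$$
Now (1) follows from (5.1). If $\sigma_k=0$, then on the range of integration
$$w_+(s)\ge\frac{s-\rho_{k+1}}{2\ell_k}+\frac{\rho_{k+1}}{8Q\ell_k}.$$
The integral is then at most $2\ell_k\log(1+4Q^3)$, which proves (2).

Let $\sigma_k=1$ and $\rho_k/Q\le2r\le\rho_k$. Then
$$w_+(2r)\le\frac{\rho_{k+1}}{\ell_k}+\frac{2r}{Q\ell_k}\le\frac{4r}{Q\ell_k}.$$
Since $N\ge Q$, it follows that $|y|<6r/(Q\ell_k)$ on $W_+\cap B(0,2r)$. By (5.2), $M(r)\le e^{-cQ\ell_k}M(r/2)$. Using this for $r=2^{-i}\rho_k$, $1\le i\le\lfloor\log_2Q\rfloor$, gives (3). □

We now fix $Q$ so large that the lower bound in (3) exceeds the upper bound in (2).

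**Lemma 5.4.** *There are a sequence $\sigma$ and kernel functions $h_\pm$ for $D_\pm$ at $0$ such that*
$$\max_{|x|=\rho_k}h_+=\max_{|x|=\rho_k}h_-=:P_k\qquad\text{for all }k\ge0.$$

*Proof.* Fix $n$, and set $\sigma_k=0$ for $k\ge n$. Let $h_\pm^\sigma$ solve the Dirichlet problem in $D_\pm$ with boundary values $\chi(x)=(1-|x|/\rho_{n+1})^+$, and extend it by $\chi$.

These functions depend continuously on $\sigma$ in the uniform norm. Indeed, they are equicontinuous by (2.3) and the interior Hölder estimate. If $\sigma^i\to\sigma$, the corresponding functions $w$ converge uniformly. Any subsequential limit of $h_\pm^{\sigma^i}$ is therefore harmonic in the limiting domain. It equals $\chi$ outside the closure of that domain, and hence also on its boundary. So it is $h_\pm^\sigma$.

Let $\Delta_k^\pm(\sigma)$ be the quantities of Lemma 5.3 for $h_\pm^\sigma$, $0\le k<n$. The continuous function $\Delta_k^+-\Delta_k^-$ is negative on the face $\sigma_k=0$ of $[0,1]^n$ and positive on the face $\sigma_k=1$. The Poincaré–Miranda theorem [18] says that $n$ continuous functions with these signs have a common zero. Call it $\sigma^n$.

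Normalize both functions $h_\pm^{\sigma^n}$ to have maximum $1$ on $\{|x|=\rho_0\}$. Their maxima on $\{|x|=\rho_k\}$ then agree for $k\le n$. By Lemma 5.3(1), the normalized functions are bounded outside each neighborhood of $0$, uniformly in large $n$. Choose a subsequence along which $\sigma^n$ converges coordinatewise. The compactness argument above gives a further subsequence along which the functions converge locally uniformly on $\mathbf R^d\setminus\{0\}$. The limits have the required properties. □

**Theorem 5.5.** *There is $b_2=b_2(d,H)$ with the following property. For $\gamma(r)=b_2r\log\log(1/r)$, there is a bounded $C^\gamma$ domain $D$ with $\overline D\subset V$ that has at least two minimal Martin points over one of its boundary points.*

*Proof.* Take $\sigma$ and $h_\pm$ from Lemma 5.4. We will extend $h_+$ and $h_-$ to nonproportional kernel functions for $D$. Put $h=h_++h_-$ and $P(r)=\max_{|x|=r}h$.

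Let $\mathcal S$ be the class of nonnegative continuous subharmonic functions on $V\setminus\{0\}$ that vanish off $D$. It contains $h_\pm$. For $g\in\mathcal S$, the maximum on $\{|x|=r\}$ is nonincreasing in $r$. By (5.1) and (5.2),
$$\max_{|x|=r}g\le\tfrac12\max_{|x|=r/2}g,\qquad r\le\rho_0.\tag{5.3}$$
In particular, $P_k\to\infty$.

*Step 1: harmonic measure in the horns.* For $k\ge1$, let $\omega_k^\pm$ solve the Dirichlet problem in $D_\pm$ with continuous boundary values in $[0,1]$, equal to $1$ on $\overline{B(0,\rho_k)}$ and to $0$ off $B(0,2\rho_k)$. On $\{|x|=4\rho_k\}$, the two inequalities of Lemma 5.2 give
$$\omega_k^\pm\le e^{CQ\ell_k}\frac{h_\pm}{h_\pm(\pm4\rho_ke_1)}\le e^{2CQ\ell_k}\frac{h_\pm}{P_{k-1}}.$$
The maximum principle extends this to $|x|\ge4\rho_k$. For $|x|\le4\rho_k$, we have $P_{k-1}\omega_k^\pm(x)\le P(|x|)$. Combining these facts with Lemma 5.3(1), we find $A_Q=A_Q(d,H,Q)$ such that, for $k\ge1$,
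$$P_k\,\omega_k^\pm(x)\le e^{A_Q\ell_k}P(|x|)\quad(x\in D_\pm),\qquad 2P_{k+2}\le e^{A_Q\ell_k}P_k.\tag{5.4}$$

*Step 2: decay at the gate.* Let
$$\Gamma_k=D\cap\{x_1=0,\ \rho_{k+1}\le|x|\le\rho_k\},\qquad k\ge1.$$
If $x\in\Gamma_k$ and $|x|/N\le s\le|x|/2$, then (5.1) shows that $|y|<5s/\ell_k$ on $W\cap B(x,s)$. For $g\in\mathcal S$, (5.2) therefore gives
$$\sup_{B(x,s/2)}g\le e^{-c\ell_k}\sup_{B(x,s)}g.$$
This applies at $\lfloor\log_2N\rfloor$ successive dyadic scales. Since $A_Q$ does not depend on $N$, we can fix $N=N(d,H)$ so that
$$\sup_{\Gamma_k}g\le e^{-(2A_Q+2)\ell_k}\max_{|x|=\rho_{k+2}}g,\qquad g\in\mathcal S.\tag{5.5}$$
Set $b_2=8N$. Take $\rho_0$ small enough that also
$$\theta:=\sum_{k\ge1}e^{-2\ell_k}=\sum_{k\ge1}\big(\log(1/\rho_0)+2k\log Q\big)^{-2}\le\tfrac14.$$

*Step 3: harmonic majorants.* For $n\ge3$, let $v_n^\pm$ be the Poisson modification of $h_\pm$ in $D\setminus\overline{B(0,\rho_n)}$. This open set is regular by (2.3). Thus $v_n^\pm\in\mathcal S$, $v_n^\pm\ge h_\pm$, and $v_n^\pm$ increases with $n$. Put $v=v_n^++v_n^-$ and
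$$B=\max_{|x|=\rho_1}v,\qquad T=\max_{1\le k<n}\ e^{(A_Q+2)\ell_k}P_k^{-1}\sup_{\Gamma_k}v.$$

The function $v-h$ is harmonic in $D_\pm\setminus\overline{B(0,\rho_n)}$. Its boundary values vanish except on $D\cap\{x_1=0\}$. There they are at most $B$ where $|x|\ge\rho_1$, and at most $Te^{-(A_Q+2)\ell_k}P_k$ on $\Gamma_k$. The maximum principle and (5.4) give
$$v\le h+B+T\sum_{k=1}^{n-1}e^{-(A_Q+2)\ell_k}P_k\omega_k^\pm\le h+B+\theta T\,P(|x|).\tag{5.6}$$
The last bound holds on all of $D$, by continuity and because $v=h$ in $\overline{B(0,\rho_n)}$.

By (5.3) and (5.6), $B\le\frac12(B+(1+\theta T)P_2)$, so $B\le(1+\theta T)P_2$. Hence, for $k\ge1$,
$$\max_{|x|=\rho_{k+2}}v\le2(1+\theta T)P_{k+2}\le(1+\theta T)e^{A_Q\ell_k}P_k.$$
Inserting this in (5.5) gives $T\le1+\theta T$, so $T\le4/3$. We conclude that, for every $n\ge3$,
$$v_n^++v_n^-\le h+\tfrac43P_2+\tfrac13P(|x|).\tag{5.7}$$

*Step 4: conclusion.* By (5.7), the increasing limits $v^\pm=\lim_nv_n^\pm$ are harmonic in $D$. By (2.3), they vanish continuously on $\partial D\setminus\{0\}$. So they are kernel functions at $0$, and $v^\pm\ge h_\pm$.

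Choose $x_k\in D_+$ with $|x_k|=\rho_k$ and $h_+(x_k)=P_k$. For large $k$, (5.7) gives
$$v^-(x_k)\le\tfrac43P_2+\tfrac13P_k<P_k\le v^+(x_k).$$
The same argument in $D_-$ gives a point where $v^+<v^-$. Thus $v^+$ and $v^-$ are not proportional, and there are at least two minimal Martin points over $0$. By Lemma 5.1, $D$ is a $C^\gamma$ domain. □

Combining the two main theorems, we obtain a criterion that does not involve the operator.

**Corollary 5.6.** *Let $d\ge3$ and let $\gamma$ be a gauge. For any harmonic structure as in Section 2, and in particular for each operator in* (a)–(c), *the following are equivalent:*

(1) *for every $b\ge1$, every bounded $C^{b\gamma}$ domain with closure in $V$ has Euclidean Martin boundary;*

(2) $\displaystyle\liminf_{r\to0}\frac{\gamma(r)}{r\log\log(1/r)}=0.$

*Proof.* If (2) holds, then $b\gamma$ satisfies (4.2) for every $b$, and Theorem 4.3 applies. If (2) fails, there is $b\ge1$ with $b\gamma(r)\ge b_2r\log\log(1/r)$ for all small $r$. The domain of Theorem 5.5 is then a $C^{b\gamma}$ domain. □
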